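\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cn}[1]{[\![#1]\!]}

\begin{document}

\title{Particle systems on arbitrary graphs driven by multiplicative fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a system of differential equations on an arbitrary locally
finite graph, driven in a nonlinear way by independent fractional Brownian
motions with Hurst parameter $H>1/3$, generates a flow of homeomorphisms and
satisfies a stability estimate whose constant does not depend on the graph.
From this we obtain the limit of the system on large sparse graphs, and the
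mean field limit, with rate $d^{-1/2}$, on all finite graphs of minimal
degree $d$.
\end{abstract}

\section{Introduction}

Let $Q$ be the transition matrix of the simple random walk on a locally finite
graph with countable vertex set $V$. This paper deals with the system
\begin{equation}
dX_t^v=\sum_{w}Q(v,w)\,b(X_t^v,X_t^w)\,dt+\sum_{w}Q(v,w)\,\sigma(X_t^v,X_t^w)\,dB_t^v,
\quad v\in V, \label{model}
\end{equation}
where the $B^v$ are independent fractional Brownian motions (fBm) with Hurst
parameter $H$. For It\^o equations driven by Brownian motions the theory is
well developed. Lacker, Ramanan and Wu \cite{LRW} prove well-posedness on every
locally finite graph and convergence along locally convergent sequences of
graphs (see also \cite{ORS}). When the degrees are large, the particles are
close to independent processes (see \cite{DGL,LYZ}). Estimates which do not
depend on the graph are available here because the It\^o isometry allows one to
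apply Gronwall's lemma to $\sup_vE|X^v_t-\tilde X^v_t|^2$.

For $H\neq1/2$ this argument is lost. Pathwise estimates involve a norm of the
whole family $(B^v)$, which is infinite when $V$ is infinite and is not bounded
uniformly over finite graphs. The known results concern three particular
situations. When the noise is additive, K.~Hu, Ramanan and Salkeld \cite{HRS}
obtain weak existence and uniqueness on locally finite graphs from Girsanov's
theorem. When the intensities of the noises are square summable, a lattice
system can be solved in a Hilbert space, as is done for $H>1/2$ by Bessaih,
Garrido-Atienza, Han and Schmalfuss \cite{BGHS}; see \cite{ZZH} for rough
lattice equations. On the complete graph, propagation of chaos has been proved
by Cass and Lyons \cite{CL} for an interaction in the drift, and by Bailleul,
Catellier and Delarue \cite{BCD1,BCD2} for an interaction in the noise
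coefficient and $H>1/3$. These last works identify the particle system with a
mean field equation on a finite probability space, which requires all the
particles to see the same empirical measure. To our knowledge, the
well-posedness of (\ref{model}) on infinite graphs, even on $\mathbb Z$, and
its limits on graphs which are not complete have remained open.

We solve these problems for every $H\in(1/3,1)$ and $b,\sigma\in C_b^3$, with no
assumption on the degrees or on the volume growth. By Theorem \ref{flow}, almost
surely (\ref{model}) has for all initial conditions $x\in\R^V$ a solution, which
is unique under a growth condition on its H\"older norms, and these solutions
form a flow of homeomorphisms of $\R^V$. Moreover,
\[
\sup_{t\le1}|X_t^v(x)-X_t^v(\tilde x)|\le\sum_w\Gamma(v,w)\,|x^w-\tilde x^w|,
\]
where the random matrix $\Gamma$ satisfies
\[
\Vert\Gamma(v,w)\Vert_{L^m}\le C\sum_{n\ge0}(n!)^{-c}\Big(\frac{I+Q}{2}\Big)^n(v,w)
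\]
for all $m<\infty$ and $0<c<\min(H,1/2)$, with $C$ independent of the graph. In
the Brownian case the iteration of the It\^o isometry produces the factor
$(n!)^{-1/2}$, so the loss in the exponent is arbitrarily small. Theorem
\ref{stab} gives a similar estimate for perturbations of the coefficients, the
noises and the graph.

The proof expands the difference of two solutions as a sum over the
trajectories of the random walk, in the manner of Lieb--Robinson bounds
\cite{LR}, and uses a different random time scale for each trajectory. Two
known techniques enter in the estimate of a single term. One is the subdivision
of time into intervals on which the driver is small, at the price of a factor
two per interval, as in Y.~Hu and Nualart \cite{HN}. The other is the use of
Borell's inequality to count such intervals, due to Cass, Litterer and Lyons
\cite{CLL}.

We apply these estimates to large graphs. Theorem \ref{sparse} extends to
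(\ref{model}) the local weak convergence and the convergence of the empirical
measure proved in \cite{LRW}. It covers sparse Erd\H os--R\'enyi graphs, whose
limits are trees with unbounded degrees. Theorem \ref{dense} shows that on any
finite graph of minimal degree $d$ the particles are within $Cd^{-1/2}$ of
independent copies of a process which does not depend on the graph.

\section{Controlled paths and rough integrals}

We collect some facts from \cite{Gu} and \cite[Chapters 2--4, 7]{FH}. Fix
$\alpha\in(1/3,1/2)$, an interval $[0,T]$ and a countable set $J$. For a path
$U$ we write $U_{st}=U_t-U_s$, and for a function $F_{st}$ of two times we set
\[
\Vert F\Vert_\gamma=\sup\{|F_{st}|(t-s)^{-\gamma}:0<t-s\le1\}.
\]
Only increments of length at most one are measured. The supremum norm is
denoted by $\Vert\cdot\Vert_\infty$.

A rough path $y$ consists of real paths $y^j$ and functions $y^{ij}_{st}$,
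$i,j\in J$, such that $y^{ij}_{st}=y^{ij}_{su}+y^{ij}_{ut}+y^i_{su}y^j_{ut}$
for $s\le u\le t$ and
\[
\Vert y\Vert_{ij}:=\max\big(\Vert y^i\Vert_\alpha,\Vert y^j\Vert_\alpha,
\Vert y^{ij}\Vert_{2\alpha}^{1/2}\big)<\infty .
\]
No uniformity in $i,j$ is required. A controlled path is a path $U$ together
with $\alpha$-H\"older derivatives $U^{(i)}$, finitely many of them nonzero,
such that
\[
R^U_{st}=U_{st}-\sum_iU_s^{(i)}y^i_{st}
\]
satisfies $\Vert R^U\Vert_{2\alpha}<\infty$. A $C^2$ function of finitely many
controlled paths is controlled, with derivatives given by the chain rule.
Identities between controlled paths always include the derivatives. Integrals
are defined by means of the sewing lemma.

\begin{proposition}\label{sew}
Let $\Xi_{st}$ be continuous and suppose that
$\delta\Xi_{sut}=\Xi_{st}-\Xi_{su}-\Xi_{ut}$ satisfies
$|\delta\Xi_{sut}|\le A(t-s)^\gamma$ on some interval, with $\gamma>1$. Then the
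Riemann sums of $\Xi$ converge to the increments of a path $Z$, and
$|Z_{st}-\Xi_{st}|\le C_\gamma A(t-s)^\gamma$ on this interval.
\end{proposition}

The integral $\int_0^\cdot U\,dy^j$ is the path obtained from
\begin{equation}
\Xi_{st}=U_sy^j_{st}+\sum_iU^{(i)}_sy^{ij}_{st},\qquad
\delta\Xi_{sut}=-R^U_{su}y^j_{ut}-\sum_iU^{(i)}_{su}y^{ij}_{ut}. \label{germ}
\end{equation}
We say that $U$ is \emph{simple with index $j$} if $U^{(i)}=0$ for $i\ne j$. In
this case we write $U'=U^{(j)}$ and
\[
\cn U=\Vert U\Vert_\infty+\Vert U'\Vert_\infty+\Vert U'\Vert_\alpha+\Vert R^U\Vert_{2\alpha}.
\]
Constants are simple. For any controlled $U$, the integral $\int U\,dy^j$ is
simple with index $j$ and derivative $U$.

Suppose that $T=1$. A \emph{clock} is a continuous function $\tau$ on $[0,1]$
with $\tau(0)=0$ and $\tau(t)-\tau(s)\ge t-s$ for $s\le t$. Composition with
$\tau^{-1}$ maps rough paths and controlled paths on $[0,1]$ to objects of the
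same kind on $[0,\tau(1)]$. It commutes with integration and increases none of
the above norms.

We shall also use Kolmogorov's criterion for rough paths
\cite[Theorem 3.1]{FH}. Its proof treats each entry of the second level
separately, and gives the following statement.

\begin{proposition}\label{kolm}
Let $U,Z,R$ be continuous processes on $[0,1]$ such that
$R_{st}=R_{su}+R_{ut}+U_{su}Z_{ut}$. Assume that for some $\alpha'>\alpha$ and
every $m$,
\[
\Vert U_{st}\Vert_{L^m}+\Vert Z_{st}\Vert_{L^m}+\Vert R_{st}\Vert_{L^m}^{1/2}\le C_m(t-s)^{\alpha'}.
\]
Then all the moments of $\Vert U\Vert_\alpha$ and $\Vert R\Vert_{2\alpha}$ are
bounded in terms of $\alpha$, $\alpha'$ and the constants $C_m$.
\end{proposition}

\section{Estimates for infinite systems of equations}

It is convenient to work with a class of systems larger than (\ref{model}). Fix
$k\ge1$ and $M>0$. A \emph{network} on a countable set of sites $V$ consists of
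disjoint finite sets $E_v$, $v\in V$, and, for each $e\in E_v$, a weight
$\pi_e>0$, an index $j(e)\in J$ and a tuple of sites
$w(e)=(w_1(e),\dots,w_k(e))$. We require $\sum_{e\in E_v}\pi_e=1$. Let
$f_e\in C^3(\R^k)$ be functions whose partial derivatives of orders $0,\dots,3$
are bounded by $M$. Consider the system
\begin{equation}
X^v_t=x^v+\sum_{e\in E_v}\pi_e\int_0^tf_e(X^{w(e)})\,dy^{j(e)},\qquad v\in V, \label{sys}
\end{equation}
where $X^w=(X^{w_1},\dots,X^{w_k})$. This form allows many-body interactions,
noises attached to edges and common noises. It also includes vector valued
particles, each coordinate being a site. With the network we associate the
stochastic matrices
\[
P(v,z)=\frac1k\sum_{e\in E_v}\pi_e\,\#\{l:w_l(e)=z\},\qquad
\Pi=\sum_{n\ge0}2^{-n-1}P^n .
\]
Entrywise, $I\le2\Pi$, $P\le4\Pi$ and $\Pi P\le2\Pi$.

A \emph{solution} is a family of controlled paths $X^v$ which satisfies
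(\ref{sys}). Its remainders are
\[
R^{X^v}_{st}=X^v_{st}-\sum_{e\in E_v}\pi_ef_e(X_s^{w(e)})\,y^{j(e)}_{st}.
\]
Put $r(v)=\Vert R^{X^v}\Vert_{2\alpha}$. We call the solution \emph{tempered} if
$\Pi r(v)<\infty$ for all $v$. For instance, a random solution with
$\sup_vE\,r(v)<\infty$ is almost surely tempered.

The size of $y$ will be measured by averages. Fix $\theta\in(0,1)$ with
$\alpha+2\alpha\theta>1$, put $\theta'=1/(1-\theta)$, and fix
$\kappa\ge2\theta'$. For a probability measure $\mu$ on $J\times J$ let
\[
\Psi(\mu)=\sum_{i,j}\mu(i,j)\big(\Vert y\Vert_{ij}+\Vert y\Vert_{ij}^\kappa\big).
\]
This quantity dominates the $\mu$-average of $\Vert y\Vert_{ij}^a$ for every
$a\in[1,\kappa]$. For $v\in V$, $j\in J$ and a tuple $w=(w_1,\dots,w_p)$ define
the probability measures
\begin{gather*}
\nu_{v,j}=\sum_{e\in E_v}\pi_e\,\delta_{(j(e),j)},\qquad
\nu_v=\sum_{e\in E_v}\frac{\pi_e}k\sum_{l=1}^k\nu_{w_l(e),j(e)},\\
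\mu_{w,j}=\frac1{2p}\sum_{l=1}^p\Big(\nu_{w_l,j}+\sum_z\Pi(w_l,z)\,\nu_z\Big).
\end{gather*}
They depend only on the network. Set $\phi(v)=\Psi(\nu_v)$. In this section $C$
denotes constants which depend only on $\alpha,\theta,\kappa,k,M$.

\begin{theorem}\label{apriori}
Let $X$ be a tempered solution of (\ref{sys}).
\begin{description}
\item[(i)] For every $v$ we have $\Vert X^v\Vert_\alpha+r(v)+\Pi r(v)\le C\,\Pi\phi(v)$.
\item[(ii)] Let $w$ be a tuple of $p\le2k$ sites, let $j\in J$, and let
$g\in C^2(\R^p)$ have partial derivatives of orders $0,1,2$ bounded by $2kM$. Then
$a=g(X^w)$ and $A=\int a\,dy^j$ satisfy
\[
\Vert y^j\Vert_\alpha+\Vert a\Vert_\alpha+\Vert R^A\Vert_{2\alpha}\le C\,\Psi(\mu_{w,j}).
\]
\end{description}
\end{theorem}

\begin{proof}
Put $\beta(v)=\sum_{e\in E_v}\pi_e\Vert y^{j(e)}\Vert_\alpha$ and
$\chi(v)=\Vert X^v\Vert_\alpha$. The definition of $\nu_v$ shows that
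$\beta\le\phi$ and $P\beta\le\phi$. For $\Delta=t-s\le1$,
\begin{equation}
|X^v_{st}|\le M\beta(v)\Delta^\alpha+r(v)\Delta^{2\alpha}, \label{incr}
\end{equation}
and so
\begin{equation}
\chi\le M\phi+r,\qquad P\chi\le M\phi+Pr. \label{chi}
\end{equation}

We begin with a bound for $R^A$ which is sublinear in $r$. Write
$\bar\beta=\sum_l\beta(w_l)$, $\bar r=\sum_lr(w_l)$ and
$\Phi=\sum_l\Psi(\nu_{w_l,j})$. Sums over $l,e$ will run over $l\le p$ and
$e\in E_{w_l}$. By the chain rule,
\begin{equation}
R^a_{st}=a_{st}-\sum_{l,e}\pi_ea_s^{l,e}y^{j(e)}_{st},\qquad
a^{l,e}=\partial_lg(X^w)\,f_e(X^{w(e)}). \label{Ra}
\end{equation}
Let $D=\sum_l|X^{w_l}_{st}|$. Since the first and second derivatives of $g$ are
bounded, Taylor's formula gives
$|R^a_{st}|\le C\min(D^2,D)+C\bar r\Delta^{2\alpha}$. For $d_1,d_2\ge0$ we have
$\min((d_1+d_2)^2,d_1+d_2)\le4d_1^2+2d_2$. Hence (\ref{incr}) yields
$|R^a_{st}|\le C(\bar\beta^2+\bar r)\Delta^{2\alpha}$. Since $g$ is bounded,
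(\ref{Ra}) also gives $|R^a_{st}|\le C(1+\bar\beta)$. By interpolation,
\[
|R^a_{st}|\le C(1+\bar\beta)(\bar\beta^2+\bar r)^\theta\Delta^{2\alpha\theta}.
\]
In the same way, with $\chi_e=\sum_{i\le p}\chi(w_i)+\sum_{i\le k}\chi(w_i(e))$,
\[
|a^{l,e}_{st}|\le C\min(1,\chi_e\Delta^\alpha)\le C\chi_e^\theta\Delta^{\alpha\theta}.
\]
We insert these bounds in (\ref{germ}) and apply Proposition \ref{sew} with
$\gamma=\alpha+2\alpha\theta$. As $2\alpha<\gamma\le2\alpha+\alpha\theta$, we get
\[
\Vert R^A\Vert_{2\alpha}\le C\Vert y^j\Vert_\alpha(1+\bar\beta)(\bar\beta^2+\bar r)^\theta
+C\sum_{l,e}\pi_e\Vert y\Vert_{j(e)j}^2(1+\chi_e^\theta).
\]
Now use the inequality $d_1d_2^\theta\le\varepsilon d_2+C_\varepsilon d_1^{\theta'}$
in both terms. By Jensen's inequality and $\kappa\ge2\theta'$,
\[
\bar\beta^2+\big(\Vert y^j\Vert_\alpha(1+\bar\beta)\big)^{\theta'}
+\sum_{l,e}\pi_e\big(\Vert y\Vert_{j(e)j}^2+\Vert y\Vert_{j(e)j}^{2\theta'}\big)\le C\Phi .
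\]
Also $\sum_{l,e}\pi_e\chi_e=\sum_l(p\chi+kP\chi)(w_l)$, which we bound by
(\ref{chi}). After renaming $\varepsilon$ we obtain, for every $\varepsilon\in(0,1]$,
\begin{equation}
\Vert R^A\Vert_{2\alpha}\le\sum_{l=1}^p\Big[C_\varepsilon\big(\Psi(\nu_{w_l,j})+\phi(w_l)\big)
+\varepsilon\,(r+Pr)(w_l)\Big]. \label{key}
\end{equation}

Apply (\ref{key}) to each integral in (\ref{sys}) and average with the weights
$\pi_e$. The result is
\[
r\le kC_\varepsilon(\phi+P\phi)+k\varepsilon(Pr+P^2r),
\]
and therefore $\Pi r\le3kC_\varepsilon\Pi\phi+6k\varepsilon\,\Pi r$. Since $\Pi r$
is finite, the choice $\varepsilon=1/(12k)$ gives $\Pi r\le C\,\Pi\phi$. Together
with $I\le2\Pi$ and (\ref{chi}), this proves (i). Part (ii) follows from
(\ref{key}), from $r+Pr\le6\Pi r$, and from the bounds
$\Vert a\Vert_\alpha\le C\sum_l\chi(w_l)$ and $\Vert y^j\Vert_\alpha\le\Phi$.
\end{proof}

The second estimate concerns iterated integrals with a small driver. It is a
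version for triangular linear systems of the subdivision argument of \cite{HN}.

\begin{theorem}\label{chain}
Let $j_1,\dots,j_{n+1}\in J$, let $a^1,\dots,a^n$ be controlled paths bounded by
$2kM$, and let $A^i=\int a^i\,dy^{j_i}$. Suppose that for some $\varepsilon\in(0,1]$,
\begin{equation}
\Vert y\Vert_{j_{i+1}j_i}\le\varepsilon,\qquad\Vert a^i\Vert_\alpha\le\varepsilon,\qquad
\Vert R^{A^i}\Vert_{2\alpha}\le\varepsilon,\qquad 1\le i\le n. \label{small}
\end{equation}
Let $U^{n+1}$ be simple with index $j_{n+1}$, and define
$U^i=\int_0^\cdot a^iU^{i+1}dy^{j_i}$ for $i=n,\dots,1$. Then
\[
\Vert U^1\Vert_\infty\le2^{T+1}(C\varepsilon)^n\,\cn{U^{n+1}}.
\]
\end{theorem}

\begin{proof}
For a simple path $U$ and an interval $I$ of length at most one, put
\[
|U|_I=\Vert U\Vert_\infty+\varepsilon\Vert U'\Vert_\infty+\varepsilon\Vert U'\Vert_\alpha+\Vert R^U\Vert_{2\alpha},
\]
all the norms being taken on $I$. Fix $i$ and write $U,W,a,A,h,j$ for
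$U^{i+1},U^i,a^i,A^i,j_{i+1},j_i$. The expression
\[
\Xi_{st}=U_sA_{st}+U'_sa_sy^{hj}_{st}
\]
differs by $O((t-s)^{3\alpha})$ from the one which defines $W$ in (\ref{germ}),
so its Riemann sums also converge to $W$. A direct computation gives
\[
\delta\Xi_{sut}=-R^U_{su}A_{ut}-U'_sy^h_{su}\big(a_{su}y^j_{ut}+R^A_{ut}\big)-(U'a)_{su}\,y^{hj}_{ut}.
\]
On $I$ we have $\Vert A\Vert_\alpha\le C\varepsilon$ and
$\Vert U'\Vert_\infty+\Vert U'a\Vert_\alpha\le C\varepsilon^{-1}|U|_I$. By
(\ref{small}), each of the three terms is at most
$C\varepsilon|U|_I(t-s)^{3\alpha}$. Since $W'=Ua$ and
\[
R^W_{st}=U_sR^A_{st}+U'_sa_sy^{hj}_{st}+(W_{st}-\Xi_{st}),
\]
Proposition \ref{sew} shows that
$\Vert R^W\Vert_{2\alpha}+\Vert W\Vert_\alpha\le C\varepsilon|U|_I$ on $I$.
Furthermore $\Vert U\Vert_\alpha\le2|U|_I$, so that
$\Vert W'\Vert_\infty+\Vert W'\Vert_\alpha\le C|U|_I$ on $I$. Thus, if $t_0$ is
the left endpoint of $I$,
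\begin{equation}
|W|_I\le|W_{t_0}|+C_1\varepsilon|U|_I . \label{step}
\end{equation}

Let $I_\ell=[\ell-1,\ell]\cap[0,T]$ for $1\le\ell\le\lceil T\rceil$, and put
$u_i(\ell)=|U^i|_{I_\ell}$ and $u_i(0)=0$. For $i\le n$, (\ref{step}) implies
$u_i(\ell)\le u_i(\ell-1)+C_1\varepsilon u_{i+1}(\ell)$. The sums
$s_i=\sum_\ell2^{-\ell}u_i(\ell)$ then satisfy
$s_i\le\frac12s_i+C_1\varepsilon s_{i+1}$, that is,
$s_i\le2C_1\varepsilon s_{i+1}$. It remains to observe that
$s_{n+1}\le\cn{U^{n+1}}$ and $\Vert U^1\Vert_\infty\le2^{T+1}s_1$.
\end{proof}

Such iterated integrals appear when two solutions are compared. Let $X$ be a
tempered solution of (\ref{sys}). Let $\tilde X$ be a tempered solution of a
second system with the same $V,k,M,y$, but possibly another network, other
functions and another initial condition $\tilde x$. Define the \emph{defect}
$\xi$ by
\begin{equation}
\tilde X^v=\tilde x^v+\sum_{e\in E_v}\pi_e\int_0^\cdot f_e(\tilde X^{w(e)})\,dy^{j(e)}+\xi^v, \label{defect}
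\end{equation}
where the sum refers to the first system. Put $Y=\tilde X-X$ and
$\eta^v=\tilde x^v-x^v+\xi^v$. For a controlled path $U$ let
\[
S_{e,l}U=\int_0^\cdot a_{e,l}\,U\,dy^{j(e)},\qquad
a_{e,l}=k\int_0^1\partial_lf_e\big(X^{w(e)}+uY^{w(e)}\big)\,du .
\]
Then $Y^v=\eta^v+\sum_{e\in E_v}\pi_eW^e$, where
\[
W^e=\int_0^\cdot\big(f_e(\tilde X^{w(e)})-f_e(X^{w(e)})\big)dy^{j(e)}
=\frac1k\sum_{l=1}^kS_{e,l}Y^{w_l(e)} .
\]
A \emph{walk} of length $|\gamma|=n$ from $v$ is a sequence
$\gamma=((e_1,l_1),\dots,(e_n,l_n))$ with $e_i\in E_{v_{i-1}}$, where $v_0=v$ and
$v_i=w_{l_i}(e_i)$. Set $v_\gamma=v_n$, $p(\gamma)=\prod_i(\pi_{e_i}/k)$ and
$S_\gamma=S_{e_1,l_1}\cdots S_{e_n,l_n}$. The walks of length $n$ from $v$ to $z$
have total weight $P^n(v,z)$. Iterating the last two identities we find, for
every $N$,
\begin{equation}
Y^v=\sum_{|\gamma|\le N}p(\gamma)\,S_\gamma\eta^{v_\gamma}
+\sum_{|\gamma|=N}p(\gamma)\sum_{e\in E_{v_\gamma}}\pi_e\,S_\gamma W^e, \label{exp}
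\end{equation}
where the sums are finite and run over walks from $v$.

The pair $(X,\tilde X)$ is a tempered solution on the disjoint union of the two
networks, and both $a_{e,l}$ and the integrand of $W^e$ are functions of $2k$ of
its coordinates. By Theorem \ref{apriori}(ii) there are probability measures
$\mu_e$, which depend only on the two networks, such that, with
$A_{e,l}=\int a_{e,l}\,dy^{j(e)}$,
\begin{gather}
\Vert a_{e,l}\Vert_\alpha+\Vert R^{A_{e,l}}\Vert_{2\alpha}\le C\,\Psi(\mu_e), \label{coef}\\
\cn{W^e}\le C\big(1+\Psi(\mu_e)\big)\quad\text{if }T\le1. \label{We}
\end{gather}

\section{Infinite systems driven by fractional Brownian motions}

Assume that $0\in J$. Let $B^0_t=t$, and let $B^j$, $j\ne0$, be independent fBm
with Hurst parameter $H\in(1/3,1)$. They are centered Gaussian processes which
start at zero and satisfy $E|B^j_{st}|^2=|t-s|^{2H}$. We work on $[0,1]$; by
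self-similarity any other horizon amounts to a change of $M$. Put
$H_0=\min(H,1/2)$ and fix
\[
\tfrac13<\alpha<H_0,\qquad0<c<\lambda<\alpha,\qquad
\kappa\ge\max\big(2\theta',(\alpha-\lambda)^{-1}\big).
\]
From now on $m\ge2$ is arbitrary, and constants may also depend on
$H,c,\lambda,m$. They never depend on the networks.

Let $\Omega=C([0,1])^{J\setminus\{0\}}$, and append the coordinate $t$ to each of
its elements. Let $\Omega_0$ be the Borel set of those $g\in\Omega$ for which the
iterated integrals of the dyadic piecewise linear interpolations converge
uniformly, for each $i,j$, to limits $g^{ij}$ with $\Vert g\Vert_{ij}<\infty$. It
is known that $B\in\Omega_0$ almost surely and that $\Vert B\Vert_{ij}$ has
moments of all orders (see \cite{CQ} and \cite[Chapter 15]{FV}). We use this
rough path, which gives Young integrals if $H>1/2$ and the Stratonovich lift if
$H=1/2$. The variables $\Vert B\Vert_{ij}$ have finitely many different laws, so
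Minkowski's inequality gives
\begin{equation}
\Vert\Psi(\mu)\Vert_{L^m}\le C\quad\text{for every probability measure }\mu. \label{mom}
\end{equation}

Let $\mathcal H$ be the Cameron--Martin space of $(B^j)_{j\ne0}$ and $\mathcal K$
its closed unit ball. We set $h^0=0$ for $h\in\mathcal H$. Borell's inequality
\cite{Bo} implies that if $F\subset\Omega$ is compact and
$\mathbb P(B\in F)\ge1/2$, then
\begin{equation}
\mathbb P(B\notin F+z\mathcal K)\le e^{-z^2/2},\qquad z\ge0. \label{borell}
\end{equation}
Let $q=2/(1+2H_0)$. Then $1\le q<2$ and $\alpha+1/q>1$. We need the following
form of the variation embedding of $\mathcal H$ (compare \cite[Chapter 15]{FV}).

\begin{lemma}\label{CM}
Every $h\in\mathcal H$ is a continuous path in $\ell^\infty(J)$ whose
$q$-variation is at most $\sqrt2\,\Vert h\Vert_{\mathcal H}$.
\end{lemma}

\begin{proof}
Continuity follows from $|h^j_{st}|\le\Vert h\Vert_{\mathcal H}|t-s|^H$. Let $(I_a)$
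be a partition of $[0,1]$ into intervals, and let $c_{aa'}$ be the covariance of
the increments of one fBm over $I_a$ and $I_{a'}$. If $I_a=[s,t]$, then
\[
\sum_{a'}c_{aa'}=\tfrac12\big(t^{2H}-s^{2H}+(1-s)^{2H}-(1-t)^{2H}\big)\ge0 .
\]
For $H\ge1/2$ all the $c_{aa'}$ are nonnegative and this sum is at most $2|I_a|$.
For $H<1/2$ the off-diagonal entries are nonpositive. In both cases
$\sum_{a'}|c_{aa'}|\le2|I_a|^{2H_0}$. Hence, for all indices $j_a\ne0$ and reals
$z_a$,
\[
\Big|\sum_az_ah^{j_a}(I_a)\Big|^2\le\Vert h\Vert_{\mathcal H}^2\,
E\Big|\sum_az_aB^{j_a}(I_a)\Big|^2\le2\Vert h\Vert_{\mathcal H}^2\sum_az_a^2|I_a|^{2H_0},
\]
where $h(I)$ is the increment over $I$. Taking $z_a=h^{j_a}(I_a)|I_a|^{-2H_0}$ we get
\[
\sum_a|h^{j_a}(I_a)|^2|I_a|^{-2H_0}\le2\Vert h\Vert_{\mathcal H}^2 .
\]
Since $2H_0q/(2-q)=1$ and $\sum_a|I_a|=1$, H\"older's inequality gives
$\sum_a|h^{j_a}(I_a)|^q\le(2\Vert h\Vert_{\mathcal H}^2)^{q/2}$.
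\end{proof}

The next lemma adapts the argument of \cite{CLL}. It provides a clock in which
$n$ given averages of the noise are small at the same time.

\begin{lemma}\label{clock}
Let $\delta\in(0,1]$ and let $\mu_1,\dots,\mu_n$ be probability measures on
$J\times J$. There is a random variable $L$ with
$\Vert2^L\Vert_{L^m}\le e^{C_\delta n}$ and the following property. Almost surely
there is a clock $\tau$ such that $\tau(1)\le L$ and, for the rough path
$y=B\circ\tau^{-1}$,
\[
\Psi(\mu_a)\le\delta n^{-\lambda},\qquad1\le a\le n.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=C_0n^{1/\kappa}$ with $C_0\ge1$ large. By Markov's inequality and
inner regularity, there is a compact set $F\subset\Omega_0$ with
$\mathbb P(B\in F)\ge1/2$ on which
\begin{equation}
\sum_{a=1}^n\sum_{i,j}\mu_a(i,j)\Vert g\Vert_{ij}^\kappa\le\Lambda^\kappa . \label{good}
\end{equation}
Let $\varrho$ be the least positive integer such that $B\in F+\varrho\mathcal K$.
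By (\ref{borell}), $Ee^{\varrho^2/4}\le C$. For a given realization write $B=g+h$
with $g\in F$ and $\Vert h\Vert_{\mathcal H}\le\varrho$. Let $\omega(s,t)$ be the
$q$-th power of the $q$-variation of $h$ on $[s,t]$ in $\ell^\infty(J)$. It is
continuous and superadditive \cite[Proposition 5.8]{FV}, and
$\omega(0,1)\le C\varrho^q$ by Lemma \ref{CM}. With
$\varepsilon=\varepsilon_0n^{-\lambda}$, where $\varepsilon_0\le1$ will be chosen
below, set
\[
\tau(t)=(\Lambda/\varepsilon)^{1/\alpha}\,t+\varepsilon^{-q}\omega(0,t).
\]

Both $B$ and $g$ belong to $\Omega_0$. Passing to the limit in the piecewise
linear interpolations, by the continuity of the Young integral, we obtain
\[
B^{ij}_{st}=g^{ij}_{st}+\int_s^tg^i_{su}\,dh^j_u+\int_s^th^i_{su}\,dg^j_u+\int_s^th^i_{su}\,dh^j_u .
\]
If $\Delta=\tau(t)-\tau(s)\le1$, then
$(t-s)^\alpha\le\varepsilon\Lambda^{-1}\Delta^\alpha$ and
$\omega(s,t)^{1/q}\le\varepsilon\Delta^{1/q}\le\varepsilon\Delta^\alpha$. The
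$(1/\alpha)$-variation of $g^i$ on $[s,t]$ is at most
$\Vert g^i\Vert_\alpha(t-s)^\alpha$. Young's inequality for the three integrals
therefore gives
\[
\Vert y\Vert_{ij}\le C\varepsilon\big(1+\Lambda^{-1}\Vert g\Vert_{ij}\big).
\]
By (\ref{good}), the $\mu_a$-average of $\Vert y\Vert_{ij}^\kappa$ is at most
$(C\varepsilon)^\kappa$. By Jensen's inequality $\Psi(\mu_a)\le C\varepsilon$,
which is at most $\delta n^{-\lambda}$ if $\varepsilon_0$ is small in terms of
$\delta$.

Since $\lambda+1/\kappa\le\alpha$, we have
$\tau(1)\le L:=C_\delta\big(n+(n^\lambda\varrho)^q\big)$. Finally
$2q/(2-q)=1/H_0$, so that
\[
mL\le\tfrac14\varrho^2+C_\delta\big(n+n^{\lambda/H_0}\big)\le\tfrac14\varrho^2+C_\delta n ,
\]
and the bound for $2^L$ follows.
\end{proof}

Only $L$ has to be measurable in what follows, not the clock. We can now estimate
each term of (\ref{exp}).

\begin{proposition}\label{walk}
Fix two networks on $V$. For each walk $\gamma$ of the first one and each
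$j\in J$ there is a random variable $\Theta_{\gamma,j}$ with
\[
\Vert\Theta_{\gamma,j}\Vert_{L^m}\le C\,(|\gamma|!)^{-c}
\]
such that the following holds almost surely. For every interval $[s,1]$, all
admissible functions, all tempered solutions $X,\tilde X$ on $[s,1]$ and every
simple path $U$ with index $j$,
\[
\Vert S_\gamma U\Vert_\infty\le\Theta_{\gamma,j}\,\cn U,
\]
where the integrals start at time $s$.
\end{proposition}

\begin{proof}
For the empty walk take $\Theta_{\gamma,j}=1$. Let $n=|\gamma|\ge1$, $j_i=j(e_i)$
and $j_{n+1}=j$. We apply Lemma \ref{clock} to the measures
$\frac12(\mu_{e_i}+\delta_{(j_{i+1},j_i)})$, $1\le i\le n$. After the change of
time, $X$ and $\tilde X$ are tempered solutions driven by $y=B\circ\tau^{-1}$ on
an interval of length at most $L$, and $\cn U$ has not increased. If $\delta$ is
a small enough constant, (\ref{coef}) shows that (\ref{small}) holds for
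$a^i=a_{e_i,l_i}$ with $\varepsilon=n^{-\lambda}$. By Theorem \ref{chain} we may
take $\Theta_{\gamma,j}=2^{L+1}(Cn^{-\lambda})^n$. Its $L^m$ norm is at most
$C^nn^{-\lambda n}$, which is bounded by a constant times $(n!)^{-c}$ because
$c<\lambda$.
\end{proof}

By (\ref{We}), the supremum norm of the last sum in (\ref{exp}) is at most
\[
\rho_N(v)=C\sum_{|\gamma|=N}p(\gamma)\sum_{e\in E_{v_\gamma}}\pi_e\,
\Theta_{\gamma,j(e)}\big(1+\Psi(\mu_e)\big).
\]
This variable does not depend on the solutions. The weights add up to one, so
(\ref{mom}) and H\"older's inequality give
\begin{equation}
\Vert\rho_N(v)\Vert_{L^m}\le C(N!)^{-c}. \label{rem}
\end{equation}
In particular $\rho_N(v)\to0$ almost surely. Our main results are stated in terms
of the matrix
\[
K=\sum_{n\ge0}(n!)^{-c}P^n,
\]
whose row sums are bounded by a constant. We give $\R^V$ the product topology.

\begin{theorem}\label{flow}
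Consider the system (\ref{sys}) with $y=B$ on an arbitrary network. The following
statements hold on one event of probability one.
\begin{description}
\item[(i)] For all $s\in[0,1]$ and $x\in\R^V$ there is a unique tempered solution
$t\mapsto\varphi_{s,t}(x)$ on $[s,1]$ which starts from $x$ at time $s$.
\item[(ii)] The maps $\varphi_{s,t}$ are homeomorphisms of $\R^V$, and
$\varphi_{u,t}\circ\varphi_{s,u}=\varphi_{s,t}$ for $s\le u\le t$.
\item[(iii)] For all $x,\tilde x\in\R^V$ and $v\in V$,
\[
\sup_{s\le t}|\varphi^v_{s,t}(x)-\varphi^v_{s,t}(\tilde x)|\le\sum_z\Gamma(v,z)\,|x^z-\tilde x^z|,
\]
where the random variables $\Gamma(v,z)$ satisfy
$\Vert\Gamma(v,z)\Vert_{L^m}\le CK(v,z)$.
\end{description}
\end{theorem}

\begin{proof}
We use Proposition \ref{walk} with two copies of the given network. Let
$\Gamma(v,z)$ be the sum of $p(\gamma)\Theta_{\gamma,0}$ over all walks from $v$
to $z$. The stated moment bound follows from Minkowski's inequality. We restrict
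ourselves to the event on which Proposition \ref{walk} holds for all $\gamma,j$,
all the $\Gamma(v,z)$ and $\Pi\phi(v)$ are finite, and $\rho_N(v)\to0$ for all $v$.

Let $V_N(v)$ be the finite set of endpoints of the walks from $v$ of length at
most $N$. Let $X,\tilde X$ be tempered solutions on $[s,1]$ for two families of
functions which coincide on $E_z$ for all $z\in V_N(v)$. The defect vanishes on
$V_N(v)$, and (\ref{exp}) gives
\begin{equation}
\Vert X^v-\tilde X^v\Vert_\infty\le\sum_{z\in V_N(v)}\Gamma(v,z)\,|x^z-\tilde x^z|+\rho_N(v). \label{local}
\end{equation}
Taking equal families and letting $N\to\infty$, we obtain uniqueness and the
inequality in (iii).

To prove existence, take finite sets $V^n\uparrow V$ and replace $f_e$ by $0$
whenever $e\in E_v$ with $v\notin V^n$. This is a finite dimensional equation with
$C_b^3$ coefficients. It generates a flow of homeomorphisms $\varphi^n_{s,t}$,
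whose inverses are obtained by reversing the driver (see \cite[Chapter 8]{FH} and
\cite[Chapter 11]{FV}). Its solutions are tempered, because $r$ has finite
support. By (\ref{local}), each coordinate of $\varphi^n_{s,t}(x)$ converges,
uniformly in $s,t,x$. Call the limit $\varphi_{s,t}(x)$.

The bounds of Theorem \ref{apriori}(i) do not depend on $n$. They pass to the
limit by lower semicontinuity and Fatou's lemma, so the limit is controlled and
satisfies $\Pi r\le C\,\Pi\phi<\infty$. For fixed $v$ and large $n$, the same
bounds and Proposition \ref{sew} show that the increments of the $v$-th coordinate
differ from the weighted sum of the corresponding expressions (\ref{germ}) by
$O(\Delta^{3\alpha})$ on intervals of length $\Delta$, uniformly in $n$. This
estimate also passes to the limit, and it implies (\ref{sys}). This proves (i).

By (\ref{local}), each $\varphi^v_{s,t}$ is uniformly continuous for the product
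uniform structure. The flow property follows from uniqueness. The processes
$B^j_{1-t}-B^j_1$, $j\ne0$, are again independent fBm, and their rough path is the
reversal of that of $B$. The reversal of $B^0$ only changes the sign of some
functions $f_e$. Thus, outside another null set, what we have proved applies to
the reversed system. The maps $(\varphi^n_{s,t})^{-1}$ then converge, uniformly in
each coordinate, to a uniformly continuous map. Passing to the limit in the two
compositions, we see that this map is the inverse of $\varphi_{s,t}$.
\end{proof}

The solution is a limit of solutions of finite systems, so it is measurable and
adapted. The next result compares two different systems. The initial conditions
may be random and may depend on $B$.

\begin{theorem}\label{stab}
Let $X$ and $\tilde X$ be the tempered solutions of two systems on $V$ driven by
$B$. Suppose that each defect $\xi^z$ in (\ref{defect}) is a finite sum of simple
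paths $U^{z,i}$ with nonrandom indices. Then
\begin{equation}
\big\Vert\,\Vert X^v-\tilde X^v\Vert_\infty\big\Vert_{L^m}
\le C\sum_zK(v,z)\big(\Vert x^z-\tilde x^z\Vert_{L^{2m}}+D(z)\big), \label{main}
\end{equation}
where $K$ refers to the first network and
$D(z)=\sum_i\big\Vert\cn{U^{z,i}}\big\Vert_{L^{2m}}$. There is always a
decomposition with $D(z)\le C$, and one can take $D(z)=0$ when the two systems
have the same equation at $z$.
\end{theorem}

\begin{proof}
In (\ref{exp}) we split $\eta^z$ into the constant $\tilde x^z-x^z$ and the paths
$U^{z,i}$. Proposition \ref{walk} and H\"older's inequality bound the $L^m$ norm
of $\Vert S_\gamma\eta^z\Vert_\infty$ by
$C(|\gamma|!)^{-c}(\Vert x^z-\tilde x^z\Vert_{L^{2m}}+D(z))$. Summing over the
walks and letting $N\to\infty$ with the help of (\ref{rem}), we get (\ref{main}).
The defect is the difference of two convex combinations of integrals of the form
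$\int f(\tilde X^w)\,dB^j$. For each of these the norm $\cn\cdot$ is bounded in
$L^{2m}$ by Theorem \ref{apriori}(ii) and (\ref{mom}). If the equations at $z$
agree, the two combinations are equal.
\end{proof}

\section{Limits on large graphs}

We return to (\ref{model}), with $b,\sigma\in C_b^3(\R^2)$ and $Q$ any stochastic
matrix with finitely supported rows. It has the form (\ref{sys}) with $k=2$: each
pair $(v,w)$ with $Q(v,w)>0$ gives two terms of weight $Q(v,w)/2$, with functions
$2b$ and $2\sigma$. In this case $P=(I+Q)/2$. For a graph we take the simple
random walk, with $Q(v,v)=1$ at isolated vertices. In this section the noises are
independent of the graph and of the initial condition.

Consider connected rooted graphs $(G,o,x)$ whose vertices carry marks $x^v$ in a
Polish space. A sequence of them converges locally if, for every $R$, the balls of
radius $R$ around the roots are eventually isomorphic to that of the limit,
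through isomorphisms under which the marks converge. This topology is Polish (see
\cite[Section 2.2]{LRW}). If $G$ is not connected, $(G,v,x)$ stands for the
component of $v$. The solution $X$ of (\ref{model}) provides marks in $C([0,1])$.

\begin{theorem}\label{sparse}
Let $X_n$ and $X$ be the solutions of (\ref{model}) on random locally finite
graphs $G_n$ and $G$, with initial conditions $x_n$ and $x$.
\begin{description}
\item[(i)] If $(G_n,o_n,x_n)\to(G,o,x)$ in law, then $(G_n,o_n,X_n)\to(G,o,X)$ in law.
\item[(ii)] Suppose that $G_n$ has $n$ vertices and that
$n^{-1}\sum_v\delta_{(G_n,v,x_n)}$ converges in probability to the law of
$(G,o,x)$. Then $n^{-1}\sum_v\delta_{X_n^v}$ converges in probability to the law
of $X^o$.
\end{description}
\end{theorem}

\begin{proof}
We follow the scheme of \cite{LRW}, with (\ref{local}) in place of the It\^o
estimates. On a nonrandom marked graph, let $X^{[R,o]}$ be the solution obtained by
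setting the coefficients to zero at the vertices at distance more than $R$ from
$o$. By (\ref{local}) and (\ref{rem}),
\begin{equation}
\big\Vert\,\Vert X^v-X^{[R,o],v}\Vert_\infty\big\Vert_{L^2}\le C\big((R-R_0)!\big)^{-c}
\quad\text{if }\operatorname{dist}(o,v)\le R_0\le R. \label{cut}
\end{equation}
On the ball of radius $R$, the truncated solution is determined by the marked ball
of radius $R+1$ and by the noises in the ball of radius $R$. It is continuous in
the marks.

Take a convergent sequence of nonrandom marked graphs, and couple the noises
through the isomorphisms of the balls of radius $R+1$. The truncated solutions
then converge almost surely on the ball of radius $R_0$. Letting $R\to\infty$ in
(\ref{cut}), we see that the law of $(G,o,X)$ is a continuous function of
$(G,o,x)$. This implies (i).

For (ii), let $F$ be a bounded Lipschitz function on $C([0,1])$, and put
$Z_n=n^{-1}\sum_vF(X_n^v)$. By the continuity just proved, $E(Z_n\mid G_n,x_n)$
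converges in probability to $EF(X^o)$. If $\operatorname{dist}(v,w)>2R$, the
truncated solutions around $v$ and $w$ are conditionally independent. Hence
(\ref{cut}) gives
\[
\operatorname{Var}(Z_n\mid G_n,x_n)\le C_F(R!)^{-c}
+C_F\,n^{-2}\,\#\{(v,w):\operatorname{dist}(v,w)\le2R\}.
\]
The sizes of the balls of radius $2R$ around a uniform vertex form a tight
sequence, so the last term tends to zero in probability. Letting $n\to\infty$ and
then $R\to\infty$, we conclude that $Z_n\to EF(X^o)$ in probability. A countable
convergence determining family of such functions $F$ gives (ii).
\end{proof}

The hypothesis of (ii) holds for the Erd\H os--R\'enyi graphs $G(n,d/n)$ with
i.i.d.\ initial conditions. The limit $G$ is then the Galton--Watson tree with
Poisson offspring of mean $d$ (see \cite{LRW}).

Our last result concerns large degrees. Put $\delta(v)=(\sum_wQ(v,w)^2)^{1/2}$. On
a graph without isolated vertices, $\delta(v)=\deg(v)^{-1/2}$.

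\begin{theorem}\label{dense}
Let the initial conditions $x^v$ be i.i.d.\ with law $\nu$. There is a measurable
map $\Phi$, which depends only on $b,\sigma,H,\nu$, such that the independent
processes $\bar X^v=\Phi(x^v,B^v)$ satisfy, for every finite set $V$ and every
stochastic matrix $Q$ on $V$,
\[
\big\Vert\,\Vert X^v-\bar X^v\Vert_\infty\big\Vert_{L^m}\le C\sum_zK(v,z)\,\delta(z).
\]
On a graph of minimal degree $d\ge1$ the right-hand side is at most $Cd^{-1/2}$.
\end{theorem}

\begin{proof}
We use a synchronous coupling, as in \cite{Sz}. Let $V=\{1,\dots,n\}$ and
$N\ge2n$. Let $X_N$ be the solution on $\{1,\dots,N\}$ for the matrix with all
entries $1/N$, with the same data $(x^v,B^v)$ on $V$. We add to the first system
the sites $n+1,\dots,N$, with zero coefficients. They cannot be reached from $V$.
The defect of $\tilde X=X_N$ at $v\in V$ is $U^0+U^1$, where
\[
U^1=\sum_{w=1}^N\Big(\frac1N-Q(v,w)\Big)\int_0^\cdot\sigma(X_N^v,X_N^w)\,dB^v,
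\]
and $U^0$ is the same expression with $b$ and $dt$.

Let $\zeta_1,\dots,\zeta_N$ be random variables with $\Vert\zeta_w\Vert_{L^m}\le1$
whose joint law is invariant under the permutations fixing $v$. We claim that
\begin{equation}
\Big\Vert\sum_w\Big(\frac1N-Q(v,w)\Big)\zeta_w\Big\Vert_{L^m}\le C\delta',\qquad
\delta'=\delta(v)+\frac nN . \label{exch}
\end{equation}
Let $\iota$ be an injection of $V\setminus\{v\}$ into $\{n+1,\dots,N\}$. The
differences $\zeta_w-\zeta_{\iota(w)}$ can be multiplied by independent random
signs without changing their joint law. The inequalities of Khintchine and
Minkowski then give
\[
\Big\Vert\sum_{w\in V\setminus\{v\}}Q(v,w)\big(\zeta_w-\zeta_{\iota(w)}\big)\Big\Vert_{L^m}\le C\delta(v).
\]
Averaging over $\iota$ replaces $\zeta_{\iota(w)}$ by the mean $\bar\zeta$ of
$\zeta_{n+1},\dots,\zeta_N$. The missing term $Q(v,v)(\zeta_v-\bar\zeta)$ has norm
at most $2\delta(v)$, and $\bar\zeta-N^{-1}\sum_w\zeta_w$ has norm at most $2n/N$.
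This proves (\ref{exch}).

Fix $\alpha'\in(\alpha,H_0)$. The system for $X_N$ is finite, so Theorem
\ref{apriori}(ii) and (\ref{mom}) apply to it with $\alpha'$ in place of $\alpha$.
We use (\ref{exch}) for the initial values of the integrands, for their
increments, and for the remainders of the integrals. For $U=U^0,U^1$ and every $m$
we obtain
\[
\Vert U'_0\Vert_{L^m}\le C\delta',\quad
\Vert U'_{st}\Vert_{L^m}\le C\delta'(t-s)^{\alpha'},\quad
\Vert R^U_{st}\Vert_{L^m}\le C\delta'(t-s)^{2\alpha'} .
\]
If $j$ is the index of $U$, then $R^U_{st}=R^U_{su}+R^U_{ut}+U'_{su}B^j_{ut}$.
Proposition \ref{kolm}, applied to $U'/\delta'$, $B^j$ and $R^U/\delta'$, shows
that $\big\Vert\cn U\big\Vert_{L^{2m}}\le C\delta'$. By Theorem \ref{stab},
\begin{equation}
\big\Vert\,\Vert X^v-X_N^v\Vert_\infty\big\Vert_{L^m}\le C\sum_zK(v,z)\,\delta(z)+C\frac nN . \label{comp}
\end{equation}

For the matrix with all entries $1/n$, (\ref{comp}) bounds the distance between
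$X_n^v$ and $X_N^v$ by $C(n^{-1/2}+n/N)$. Comparing $X_n^v$ and $X^v_{n'}$ with
$X_N^v$ and letting $N\to\infty$, we find that $(X_n^v)_n$ is a Cauchy sequence.
Its limit $\bar X^v$ is almost surely invariant under the finite permutations of
the i.i.d.\ pairs $(x^w,B^w)$, $w\ne v$. By the Hewitt--Savage law, applied
conditionally on $(x^v,B^v)$, it has the form $\Phi(x^v,B^v)$. By symmetry $\Phi$
does not depend on $v$. The theorem follows by letting $N\to\infty$ in
(\ref{comp}).
\end{proof}

By construction $\bar X^v$ is the limit of a particle on the complete graph. Under
the hypotheses of \cite{BCD2}, its law is therefore that of the solution of the
mean field rough differential equation of \cite{BCD1}.

\end{document}
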